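\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\Or}{\mathrm O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\monlt}{\mathrm{Mon}^2_{\mathrm{lt}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

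\title[Cohomology and monodromy of relative Prym varieties]{Second cohomology and locally trivial monodromy\\ of relative Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K3 double cover of a rational surface, together with a sufficiently ample linear system on the latter, defines a singular symplectic variety fibered in Prym varieties. We compute its Beauville--Bogomolov--Fujiki lattice and its Fujiki constant for all $74$ families of such covers. For the $73$ families of positive dimension, we determine its locally trivial monodromy group and classify these varieties up to locally trivial deformation. As an application, every integer from $4$ to $23$ is, in infinitely many dimensions, the second Betti number of a $\Q$-factorial terminal irreducible symplectic variety with simply connected smooth locus.
\end{abstract}

\maketitle
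\tableofcontents

\section*{Introduction}

Irreducible symplectic varieties are one of the three kinds of factors in the decomposition theorem for klt varieties with trivial canonical class \cite{HP19}. By the Global Torelli Theorem of \cite{BL22}, their bimeromorphic classification within a locally trivial deformation class depends on two invariants: the Beauville--Bogomolov--Fujiki lattice $H^2(X,\Z)$ and the locally trivial monodromy group $\monlt(X)$. For singular moduli spaces of sheaves on K3 and Abelian surfaces, the first is computed in \cite{PR24} and the second is the subject of \cite{OPR23,Bue25}.

Relative Prym varieties form another infinite class of examples. They appeared in \cite{MT07,ASF15,Mat16}, and in \cite{BCG+} they were constructed for every K3 surface with an antisymplectic involution and shown to be irreducible symplectic under positivity assumptions. The computation of their topological invariants is left open in \cite{BCG+}, where they are expected to give new deformation types. The lattice of the fourfold of \cite{MT07} was computed in \cite{Men15}. More recently, the second Betti number of one dual Prym fibration was found in \cite{NT26}, and Prym fibrations of double planes entered the study of smooth hyperk\"ahler manifolds in \cite{SB26}. To our knowledge, neither the lattice nor the monodromy group was known for any of the infinite series of \cite{BCG+}.

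Let $\iota$ be an antisymplectic involution with fixed points on a K3 surface $S$. Let $\varphi\colon S\to T$ be the quotient map and $B\subset T$ the branch curve. We write $\Lambda_\pm\subset H^2(S,\Z)$ for the invariant and anti-invariant lattices, and $r\in\{1,\dots,20\}$ for the rank of $\Lambda_+$. For an ample line bundle $L$ on $T$, we set $D=\varphi^*L$ and $n=\dim|L|$, and we let $g$ be the genus of the curves in $|L|$. The relative Prym variety
\[
\pi\colon P=P(S,\iota,L)\longrightarrow |L|
\]
compactifies the family of translated Prym varieties $\Nm^{-1}(L|_C)$ of the double covers $\varphi^{-1}(C)\to C$, for $C\in|L|$. We work with \emph{admissible} triples $(S,\iota,L)$ (Definition \ref{defadm}). If $\NS(S)=\Lambda_+$, as happens for very general $(S,\iota)$, every large multiple of an ample line bundle gives an admissible triple.

\begin{thmI}[Proposition \ref{propb2}, Theorem \ref{thmlattice}]\label{thmA}
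If $(S,\iota,L)$ is admissible, then $P$ is a $\Q$-factorial terminal irreducible symplectic variety of dimension $2n$, and there is a Hodge isometry
\[
H^2(P,\Z)\simeq U\oplus\Lambda_-,
\]
where $U$ is a hyperbolic plane of type $(1,1)$. In particular $b_2(P)=24-r$. The Fujiki constant of $P$ is $2^g(2n-1)!!$.
\end{thmI}

The discriminant group $A$ of $H^2(P,\Z)$ is thus identified with that of $\Lambda_+$. Let $W_L$ be the finite group of isometries of $\Lambda_+$ fixing $D$, and let $\overline W_L$ be its image in $\Or(A)$. In the next two statements, \emph{general} refers to a dense Zariski open subset of the moduli space of triples (Definition \ref{defgeneral}).

\begin{thmI}[Theorem \ref{thmmon}]\label{thmB}
If $(S,\iota,L)$ is a general admissible triple with $r\le19$, then $\monlt(P)$ is the group of orientation preserving isometries of $H^2(P,\Z)$ whose action on $A$ lies in $\overline W_L$.
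\end{thmI}

\begin{thmI}[Theorem \ref{thmclass}]\label{thmC}
Let $(S,\iota,L)$ and $(S',\iota',L')$ be general admissible triples with $r\le19$. Their relative Prym varieties are locally trivial deformation equivalent if and only if there is an isometry $H^2(S',\Z)\to H^2(S,\Z)$ that commutes with the involutions and maps $D'$ to $D$.
\end{thmI}

These results show two differences from moduli spaces of sheaves. The monodromy group need not be normal in $\Or^+(H^2(P,\Z))$, and arbitrarily many deformation types can share their dimension, lattice and Fujiki constant (Corollary \ref{cordp}).

The model of \cite{BCG+} uses line bundles of degree $0$ instead of the torsor $\Nm^{-1}(L|_C)$. For general triples with $r\le 19$, the two models are locally trivial deformation equivalent whenever $L$ has even degree on each component of $B$ (Proposition \ref{propzero}). This condition is automatic if $B$ is connected or if $L$ is divisible by $2$.

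Our main application concerns the possible values of $b_2$. Contractions and finite quotients lower $b_2$, so the question is best asked for $\Q$-factorial terminal varieties with simply connected smooth locus. Terminalizations of quotients give the values $4,\dots,8,10,11,14,16,23$ (see \cite{Men22,BGMM}), and O'Grady's tenfold gives $24$. Carini \cite{Car26} recently found $\Q$-factorial terminal examples with $b_2=15+d$ in dimension $2d+2$, for $1\le d\le9$.

\begin{thmI}[Theorem \ref{thmgeo}]\label{thmD}
For every $b$ with $4\le b\le23$ there exist, in infinitely many dimensions, projective $\Q$-factorial terminal irreducible symplectic varieties with simply connected smooth locus and $b_2=b$.
\end{thmI}

Hence no value from $4$ to $24$ is missing. We know of no earlier example of this kind with $b_2\in\{9,12,13,15\}$, and of none in unbounded dimension with $17\le b_2\le22$. We do not address the question whether $b_2$ can exceed $24$ \cite[Problem 20]{JS26}.

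\subsection*{Outline of the proof}
The fibers of $\pi$ in codimension one give the bound $b_2(P)\le24-r$, and the same bound for every quasi-\'etale cover of $P$. A Mukai morphism gives a map $U\oplus\Lambda_-\to H^2(P,\Z)$. We show that it is split injective by pulling back to a smaller moduli space of sheaves, which maps to the strictly semistable locus of $P$ by addition of a fixed sheaf. Monodromy operators then come from deformations of the triple, from tensor products and from the theta divisor. Comparing $H^2$ through direct sum maps, and building monodromy out of deformations and equivalences of the surface, are techniques used for moduli spaces of sheaves in \cite{Mar08,PR24,OPR23,Bue25}.

To bound the monodromy from above, we use the Global Torelli Theorem to turn a monodromy operator into a birational map between two relative Prym varieties. This map preserves the discriminant of $\pi$, from which $(T,B,L)$ is recovered by projective duality. For fibrations by Jacobians, this use of duality appears in \cite{Saw15} and in the contribution of Engel and Marquand to \cite{JS26}.

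\subsection*{Plan of the paper}
Section \ref{secprel} collects the results that we quote and defines $P$. Section \ref{seccodim} studies $\pi$ in codimension one. Theorem \ref{thmA} is proved in Section \ref{seclattice}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{secmon}. Section \ref{secappl} contains the applications, and Appendix \ref{app} a transitivity statement for hyperbolic planes.

\section{Preliminaries}\label{secprel}

We recall the facts on symplectic varieties that we need in Section \ref{secsympl}. Sections \ref{sectriples}--\ref{secprym} introduce admissible triples, the Mukai morphism and the variety $P$. We work over $\C$.

\subsection{Singular symplectic varieties}\label{secsympl}
A normal compact K\"ahler variety $X$ is \emph{symplectic} if $X_\reg$ carries a symplectic form $\sigma$ that extends to a resolution. Such an $X$ has rational Gorenstein singularities. It is \emph{primitive} if $H^1(X,\cO_X)=0$ and $\sigma$ spans the space of reflexive $2$-forms. It is \emph{irreducible} if $\sigma$ generates the algebra of reflexive forms on every finite quasi-\'etale cover. In that case $X$ is simply connected \cite[Corollary 13.3]{GGK19}, so $H^2(X,\Z)$ is torsion free.

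Let $X$ be primitive symplectic of dimension $2n$. We normalize its Beauville--Bogomolov--Fujiki form $q_X$ to be integral and indivisible, and define the Fujiki constant by $\int_X\alpha^{2n}=c_Xq_X(\alpha)^n$. By a \emph{parallel transport operator} we mean a composition of isomorphisms of varieties and parallel transports in locally trivial families of primitive symplectic varieties, acting on $H^2$. Those from $X$ to itself form the group $\monlt(X)$. We use the following results.

\begin{enumerate}
\item[(F1)] If $X$ is projective, a surjective morphism $X\to\mathbb P^n$ with connected fibers is equidimensional \cite[Theorem 3]{Sch20}.
\item[(F2)] The variety $X$ has a universal locally trivial deformation. The period map identifies its base with an open subset of the quadric $\{q_X=0\}$ in $\mathbb P(H^2(X,\C))$ \cite[Sections 4 and 5]{BL22}.
\item[(F3)] Parallel transport operators preserve the orientation defined by a K\"ahler class, $\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\sigma$ \cite[Lemma 1.13]{OPR23}. If $b_2(X)\ge5$ and some parallel transport operator from $X'$ to $X$ is a Hodge isometry, then $X$ and $X'$ are bimeromorphic \cite[Theorem 1.1]{BL22}.
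\item[(F4)] If $X$ is projective, $\Q$-factorial and terminal, its small flat deformations are locally trivial \cite{Nam06}.
\item[(F5)] Under the same hypotheses, $q_X(E,E')\ge0$ for distinct prime divisors $E,E'$ \cite{KMPP}. The reflection in a prime divisor of negative square is integral and belongs to $\monlt(X)$ \cite{LMP}.
\end{enumerate}

\subsection{Admissible triples}\label{sectriples}
We keep the notation of the Introduction. The surface $T$ is smooth and rational, we have $\varphi_*\cO_S=\cO_T\oplus K_T$, and $B=B_1\sqcup\dots\sqcup B_s$ is a smooth member of $|-2K_T|$. The lattices $\Lambda_\pm$ are $2$-elementary, and $\Lambda_-$ has signature $(2,20-r)$. By Nikulin's classification \cite{Nik81}, the pairs $(S,\iota)$ with $B\neq\emptyset$ form $74$ families, and every $r$ from $1$ to $20$ occurs.

Recall that $L$ is \emph{$3$-jet ample} if $H^0(L)\to\bigoplus_i L/\mathfrak m_{x_i}^{k_i}L$ is onto for all distinct points $x_i$ and all positive $k_i$ with $\sum k_i=4$. Such an $L$ is very ample and has degree at least $3$ on every curve.

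\begin{defn}\label{defadm}
The triple $(S,\iota,L)$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $L$ is $3$-jet ample;
\item[(b)] $L=L_1\otimes L_2$, where $|L_1|$ contains a smooth rational curve, $L_1^2>0$, $L_2$ is very ample and $L_1\cdot L_2\ge2$;
\item[(c)] every irreducible component of every curve in $|D|$ has its class in $\Lambda_+$.
\end{enumerate}
\end{defn}

Every smooth rational surface contains a smooth rational curve of positive square: pull one back from a minimal model. So large multiples of any ample line bundle satisfy (a) and (b). Condition (c) holds if $\NS(S)=\Lambda_+$. For an admissible triple we have
\[
n=\tfrac12(L^2-L\cdot K_T),\qquad g=\tfrac12(L^2+L\cdot K_T)+1,\qquad L\cdot B\ge4.
\]

For a curve $C\subset T$ we write $\tC=\varphi^{-1}(C)$. Suppose that $\tC\to C$ is a ramified double cover of smooth curves. Then $\varphi^*$ is injective on $\Pic(C)$, and $\ker(1+\iota^*)=\ker(\Nm)$ is connected. This is the Prym variety. The theta divisor induces on it a polarization of type $(1,\dots,1,2,\dots,2)$, in which $2$ occurs $g(C)$ times \cite{Mum74}. For $C\in|L|$ the Prym variety has dimension $n$.

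\subsection{The Mukai morphism}\label{secmukai}
From now on, $(S,\iota,L)$ is admissible. We identify the topological $K$-group of $S$ with the Mukai lattice $\widetilde H(S,\Z)$, and we set
\[
\Lambda=H^0(S,\Z)\oplus\Lambda_-\oplus H^4(S,\Z)=U\oplus\Lambda_-.
\]
Here $U$ is spanned by the isotropic vectors $e=(-1,0,0)$ and $f=(0,0,1)$, and $(e,f)=1$. Put $v=(0,D,0)$ and $v_1=(0,\varphi^*L_1,0)$. For $w\in\{v,v_1\}$, let $\mathfrak M_w$ be the stack of $D$-semistable sheaves with Mukai vector $w$ and $\sM_w$ its moduli space. Let $\cF$ be the universal sheaf and $p\colon S\times\mathfrak M_w\to\mathfrak M_w$ the projection.

\begin{lem}\label{lemmukai}
For every $x\in\Lambda$ there is a unique class $\lambda_w(x)\in H^2(\sM_w,\Z)$ whose pull-back to $\mathfrak M_w$ is $c_1(p_!(\cF\otimes x^\vee))$.
\end{lem}

\begin{proof}
The map $\rho\colon\mathfrak M_w\to\sM_w$ is given by a GIT quotient. By the retraction onto the Kempf--Ness set \cite{Nee85} and proper base change, the stalk of $R^i\rho_*\Z$ at a polystable sheaf $F=\bigoplus F_j\otimes V_j$ is $H^i(B\mathrm{Aut}(F),\Z)$. Since $\mathrm{Aut}(F)=\prod\mathrm{GL}(V_j)$ is connected, $R^1\rho_*\Z=0$ and we have an exact sequence
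\[
0\to H^2(\sM_w,\Z)\to H^2(\mathfrak M_w,\Z)\to\prod_F H^2(B\mathrm{Aut}(F),\Z).
\]
The image of our class at $F$ is $-\sum_j(x,v(F_j))\,c_1(V_j)$. By condition (c), $v(F_j)=(0,\xi_j,0)$ with $\xi_j\in\Lambda_+$, so this image vanishes.
\end{proof}

Tensoring by $D$ preserves $D$-semistability and replaces $w$ by a vector $w'$ with nonzero last entry. Choose a $w'$-generic polarization in a chamber whose closure contains $D$, and let $Y_w$ be the corresponding moduli space. It is an irreducible symplectic variety \cite{PR23}. There is a morphism $c_w\colon Y_w\to\sM_w$, which is an isomorphism over the locus of sheaves with integral support.

By \cite[Theorem 1.6]{PR24}, which is due to O'Grady and Yoshioka for primitive vectors, there is a Hodge isometry $w^\perp\simeq w'^\perp\simeq H^2(Y_w,\Z)$. Up to sign, it is characterized by the formula of Lemma \ref{lemmukai} on the stable locus. Therefore
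\begin{equation}\label{eqincl}
c_w^*\circ\lambda_w\colon\Lambda\longrightarrow H^2(Y_w,\Z)\simeq w^\perp\quad\text{is the natural inclusion.}
\end{equation}

\subsection{The relative Prym variety}\label{secprym}
The functor $F\mapsto\iota^*\mathcal Ext^1(F,\cO_S)$ preserves flat families of semistable sheaves with Mukai vector $v$. It defines an involution $\tau$ of $\sM_v$, which covers the action of $\iota$ on $|D|$. By Grothendieck duality, $\tau^*\lambda_v(x)=\lambda_v(\iota^*x^\vee)$. As $\iota^*x^\vee=x$ on $\Lambda$, we get
\begin{equation}\label{eqtau}
\tau^*\lambda_v(x)=\lambda_v(x)\qquad\text{for all }x\in\Lambda.
\end{equation}

The fixed locus of $\tau$ is smooth at stable sheaves, and $|L|$ is a connected component of the fixed locus of $\iota$ in $|D|$. The support map $\sM_v\to|D|$ is smooth at a stable sheaf that is a line bundle on a reduced curve. Taking invariant tangent vectors, we see that the induced map of fixed loci is smooth at such sheaves too.

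Let $V\subset|L|$ be the open set of smooth curves transversal to $B$. Over $C\in V$, the fixed points of $\tau$ are the line bundles $F$ on $\tC$ with $F\otimes\iota^*F\simeq\omega_{\tC}$, that is, with $\Nm F\simeq L|_C$. They form a torsor under the Prym variety. So the fixed locus $P_V$ over $V$ is smooth and irreducible of dimension $2n$.

\begin{defn}
The \emph{relative Prym variety} $P=P(S,\iota,L)$ is the normalization of the closure $\overline P$ of $P_V$ in $\sM_v$. We denote by $\pi\colon P\to|L|$ the support map and by $\lambda\colon\Lambda\to H^2(P,\Z)$ the pull-back of $\lambda_v$.
\end{defn}

By the defining formula, $\lambda(f)$ is the class of $\pi^*\cO(1)$. Similarly, for $\theta=e-f=-v(\cO_S)$, the class $\lambda(\theta)$ is that of the inverse determinant of cohomology. This line bundle has a canonical section, which vanishes exactly where $h^0(F)\ne0$.

Let $M$ be the normalization of $c_v(Y_v)$. As a birational contraction of $Y_v$, it is a primitive symplectic variety. By \eqref{eqincl}, $\lambda_v$ embeds $\Lambda$ as a Hodge substructure of $H^2(M,\Z)$, on which $q_M$ is proportional to the Mukai pairing. The involution $\tau$ lifts to $M$, and it is symplectic by \eqref{eqtau}.

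\begin{lem}[cf.\ {\cite[Proposition 1.1]{BCG+}}]\label{lemsympl}
The variety $P$ is symplectic.
\end{lem}

\begin{proof}
It is the normalization of a component of $M^\tau$. If $R=R_+\oplus R_-$ is a Poisson algebra with a Poisson involution, then $R_-^2$ is a Poisson ideal of $R_+$. Hence $M^\tau$ is a Poisson scheme, and so is $P$ by \cite{Kal09}. On the other hand, the symplectic form of $M$ pulls back to a holomorphic form on any resolution of $P$ \cite{Keb13}. This form and the Poisson bivector are inverse to each other on $P_V$, hence on all of $P_\reg$.
\end{proof}

\section{The Prym fibration in codimension one}\label{seccodim}

In this Section we describe the discriminant of $\pi$ and its vanishing cycles, bound the cohomology of $P_V$, and study the quasi-\'etale covers of $P$. The use of vanishing cycles to control the fundamental group goes back to \cite{MT07,ASF15,BCG+}.

\subsection{The discriminant}
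Embed $T$ in $|L|^\vee$. Let $\Delta_0\subset|L|$ be the dual variety of $T$, and let $\Delta_i$ be the dual variety of $B_i$ for $1\le i\le s$. These varieties are irreducible, and their union is $|L|\setminus V$.

\begin{lem}\label{lemdisc}
The $\Delta_i$ are distinct hypersurfaces. There is an open set $V'\supset V$, with complement of codimension at least $2$, such that every $C\in V'\setminus V$ is of one of the following types.
\begin{enumerate}
\item On $\Delta_0$: the curve $C$ is integral and transversal to $B$, and its only singularity is a node off $B$. Then $\tC$ has two nodes, exchanged by $\iota$.
\item On $\Delta_i$, $i\ge1$: the curve $C$ is smooth, and it is transversal to $B$ except for one simple tangency with $B_i$. Then $\tC$ has one node, whose branches are exchanged by $\iota$.
\end{enumerate}
In both cases $\tC$ is integral, and the cover between the normalizations is ramified.
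\end{lem}

\begin{proof}
By $3$-jet ampleness, each of the following happens in codimension at least $2$: a singularity other than a node; a singular point on $B$; a contact of order at least $3$ with $B$; two points at each of which $C$ is singular or tangent to $B$. The incidence varieties defining the $\Delta_i$ have dimension $n-1$, so the $\Delta_i$ are distinct hypersurfaces.

Consider the irreducible variety of pairs $(x,C)$ with $C$ singular at $x$. The pairs with $C=C'+C''$ and $x\in C'\cap C''$ form a closed subset. This subset is proper, because some $C$ has an ordinary cusp at $x$. As ample divisors are connected, the general member of $\Delta_0$ is integral. Finally, $L\cdot B\ge4$, so $C$ meets $B$ transversally at some point. This gives the last assertion.
\end{proof}

Fix $C\in V$ and set $\sH=H_1(\tC,\Z)^-$, the first homology group of a fiber of $P_V\to V$. Let $\VV=R^1\pi_*\Q$ on $V$. A path from $C$ to a general point of $\Delta_i$ determines vanishing circles on $\tC$, which we call \emph{of type $i$}.

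For $i\ge1$ there is one circle $\delta$, it satisfies $\iota\delta=-\delta$, and we put $\bar\delta=\delta$. For $i=0$ there are two disjoint circles $\delta$ and $\iota\delta$, and we put $\bar\delta=\delta-\iota\delta$. In both cases, the Picard--Lefschetz formula on $\sH$ reads
\begin{equation}\label{eqPL}
x\longmapsto x\pm\langle x,\delta\rangle\,\bar\delta .
\end{equation}

\begin{lem}\label{lemcircles}
Every vanishing circle has intersection number $\pm1$ with some vanishing circle of positive type. Moreover, $\VV_\C$ is irreducible.
\end{lem}

\begin{proof}
Take coordinates $(x,y)$ at a point of $B_i$ such that $B=\{y=0\}$, so that $S$ is given by $y=z^2$. By $3$-jet ampleness, $|L|$ induces versal unfoldings of the boundary singularities $y=x^3$ and $x^2=y^2$. On $S$ these are
\[
z^2=x^3+ax+b\qquad\text{and}\qquad x^2=z^4+az^2+b .
\]
The first gives an $A_2$-chain of circles of type $i$. The second gives an $A_3$-chain whose middle circle has type $i$ and whose outer circles have type $0$. As each $\Delta_j$ is irreducible, the circles of a given type are conjugate up to sign and $\iota$. The first assertion follows.

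The total space $\mathcal C\subset S\times|L|$ of the curves $\tC$ is a projective bundle over $S$, so $H^1(\mathcal C,\Q)=0$. By the global invariant cycle theorem, $\VV$ has no invariants. Meridians generate $\pi_1(V)$, so by \eqref{eqPL} the classes $\bar\delta$ span $\sH_\C$. A nonzero invariant subspace therefore pairs nontrivially with some $\bar\delta$, and then it contains $\bar\delta$ and its conjugates. By the $A_3$-chains, it contains the classes of all types.
\end{proof}

\subsection{Cohomology over the smooth locus}

\begin{prop}\label{propW2}
We have $\dim W_2H^2(P_V,\Q)\le23-r$. The variety $P$ is primitive symplectic, and $\pi$ is equidimensional.
\end{prop}

\begin{proof}
The Leray spectral sequences of $P_V\to V$ and $\mathcal C_V\to V$ degenerate, and they are compatible with mixed Hodge structures \cite{Ara05}. The graded pieces of $H^2(P_V,\Q)$ are
\[
H^2(V,\Q),\qquad H^1(V,\VV)\simeq H^2(\mathcal C_V,\Q)^-,\qquad H^0(V,\textstyle\bigwedge^2\VV).
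\]
The weight $2$ part of the first is the image of $H^2(|L|,\Q)$, which is zero. The weight $2$ part of the second is a quotient of $H^2(\mathcal C,\Q)^-=\Lambda_-\otimes\Q$. The third is spanned by the polarization, by Lemma \ref{lemcircles} and Schur's lemma. This proves the bound, and it shows that $W_2H^2(P_V,\Q)$ has $h^{2,0}\le1$. In the same way, $W_1H^1(P_V,\Q)=0$.

Thus a resolution of $P$ has $b_1=0$ and $h^{2,0}\le1$. We conclude by Lemma \ref{lemsympl} and (F1).
\end{proof}

\subsection{Quasi-\'etale covers}
Let $\cG$ be the locus of $\tau$-fixed line bundles on the curves $\tC_b$, for $b\in V'$. It is smooth over $V'$, so it is an open subset of $P_\reg$.

\begin{lem}\label{lemfibers}
For every $b\in V'$, the fiber $\cG_b$ is connected and dense in $\pi^{-1}(b)$. Hence $P\setminus\cG$ has codimension at least $2$.
\end{lem}

\begin{proof}
Let $b\in V'\setminus V$. If nonempty, $\cG_b$ is a torsor under the $n$-dimensional group $G_b=\ker(1+\iota^*)\subset\Pic^0(\tC_b)$. On the toric part of $\Pic^0(\tC_b)$, the map $\iota^*$ exchanges the factors of $(\C^*)^2$ in case (1) of Lemma \ref{lemdisc}, and it is the inversion of $\C^*$ in case (2). In both cases $G_b$ meets the toric part in $\C^*$. The quotient $G_b/\C^*$ lies in the Prym variety of the normalized cover, which is connected of dimension $n-1$. So the two coincide, and $G_b$ is connected.

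A fixed sheaf that is not a line bundle is the push-forward of a line bundle on the normalization. The set of such sheaves is empty or a torsor under the same Prym variety, so it has dimension at most $n-1$. Every component of $\pi^{-1}(b)$ has dimension at least $n$, so $\cG_b$ is dense. The last assertion follows from equidimensionality.
\end{proof}

\begin{prop}\label{proppi1}
The group $\pi_1(P_\reg)$ is finite, and it is trivial if $B$ is connected. For every $b\in V'$, the map $\pi_1(\cG_b)\to\pi_1(P_\reg)$ is surjective.
\end{prop}

\begin{proof}
By Lemma \ref{lemfibers}, $\pi_1(P_\reg)=\pi_1(\cG)$. The map $\cG\to V'$ is smooth and surjective with connected fibers, and $V'$ is simply connected. Hence $\pi_1(\cG)=\sH/\sK$ for some subgroup $\sK$. As this quotient is Abelian, $\sK$ contains $\gamma x-x$ for all $x\in\sH$ and $\gamma\in\pi_1(V)$. Circles of positive type lie in $\sH$, so \eqref{eqPL} and Lemma \ref{lemcircles} show that $\sK$ contains every $\bar\delta$. These classes span $\sH_\Q$, and $\sH/\sK$ is finite.

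Let $b\in V'\setminus V$, with vanishing circle $\delta$. The group $\pi_1(\cG_b)=H^1(\tC_b,\Z)^-$ is identified, on a nearby smooth fiber, with $\delta^\perp=\{x\in\sH:\langle x,\delta\rangle=0\}$. By Lemma \ref{lemcircles}, some element of $\sK$ has intersection number $1$ with $\delta$. Thus $\delta^\perp+\sK=\sH$, which is the surjectivity claimed.

Suppose now that $B$ is connected, and take a general pencil through $C$. As $S$ is simply connected, the vanishing circles of the pencil generate $H_1(\tC,\Z)$. Therefore $(1-\iota)H_1(\tC,\Z)\subset\sK$. Let $Z\subset\tC$ be the set of ramification points. The standard homology basis of a ramified double cover shows that $\sH=(1-\iota)H_1(\tC,Z;\Z)$, so $\sH/\sK$ is a quotient of $\widetilde H_0(Z,\Z)$. A circle of positive type gives the relation $p-p'=0$, where $p,p'\in Z$ are the two points that collide. The transpositions $(p\,p')$ generate the monodromy group of the cover $B\to\mathbb P^1$ defined by the pencil. This group is transitive, so $\sH/\sK=0$.
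\end{proof}

\section{The Beauville--Bogomolov--Fujiki lattice}\label{seclattice}

In Section \ref{secsum} we prove that $\lambda$ is split injective. In Section \ref{secb2} we compute $b_2$, which shows that $\lambda$ is bijective, and in Section \ref{secfujiki} we identify the quadratic form.

\subsection{A morphism $Y_{v_1}\to P$}\label{secsum}

\begin{prop}\label{propsplit}
There is a morphism $j\colon Y_{v_1}\to P$ such that $j^*\circ\lambda$ is the inclusion $\Lambda\subset v_1^\perp$. In particular, $\lambda$ is split injective.
\end{prop}

\begin{proof}
Fix a general $C_2\in|L_2|$ and a line bundle $F_2$ on $\tC_2$ with $\Nm F_2\simeq L_2|_{C_2}$. Then $\chi(F_2)=0$, and $F_1\mapsto F_1\oplus F_2$ defines a morphism $\sM_{v_1}\to\sM_v$. By the uniqueness in Lemma \ref{lemmukai}, it pulls $\lambda_v$ back to $\lambda_{v_1}$. Let $\bar\jmath\colon Y_{v_1}\to\sM_v$ be its composition with $c_{v_1}$. By \eqref{eqincl}, and since $\Lambda$ is primitive in $v_1^\perp$, it is enough to lift $\bar\jmath$ to $P$.

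The system $|L_1|$ is base point free, and $|\varphi^*L_1|=\varphi^*|L_1|$ because $h^0(K_T\otimes L_1)=0$. So a general point of $Y_{v_1}$ corresponds to a line bundle $F_1$ of degree $L_1^2$ on a smooth curve $\tC_1$, with $C_1\in|L_1|$ general. Since $C_1$ is rational, $\Nm F_1\simeq L_1|_{C_1}$ holds automatically. The curves $C_1$ and $C_2$ meet transversally at $k=L_1\cdot L_2\ge2$ points, none of them on $B$.

\emph{Step 1: the point $F_1\oplus F_2$ lies in $\overline P$.}
Choose a set $\Sigma=\{p_1,\dots,p_k\}$ consisting of one point of $S$ over each point of $C_1\cap C_2$. Put
\[
N_1=F_1\big(\textstyle\sum\iota p_i\big),\qquad N_2=F_2\big(\textstyle\sum p_i\big),
\]
so that $\Nm N_1\simeq L|_{C_1}$ and $\Nm N_2\simeq L|_{C_2}$. Choose isomorphisms $u_i\colon N_1|_{p_i}\to N_2|_{p_i}$ and $u_i'\colon N_1|_{\iota p_i}\to N_2|_{\iota p_i}$ such that the $u_i\otimes u_i'$ glue these two norms into $L|_{C_1\cup C_2}$. For $t\in\C^k$, let $E_t\subset N_1\oplus N_2$ be the sheaf of pairs $(s_1,s_2)$ satisfying
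\[
t_i\,u_i(s_1(p_i))=s_2(p_i),\qquad u_i'(s_1(\iota p_i))=t_i\,s_2(\iota p_i)\qquad(1\le i\le k).
\]
These $2k$ conditions are independent for every $t$. So the $E_t$ form a flat family with Mukai vector $v$, and $E_0=F_1\oplus F_2$.

The largest subsheaves of $E_t$ supported on $\tC_1$ and on $\tC_2$ both have Euler characteristic $-\#\{i:t_i\ne0\}$. Hence $E_t$ is stable for $t\ne0$. If no $t_i$ vanishes, then $E_t$ is a line bundle with norm $L|_{C_1\cup C_2}$, so it is fixed by $\tau$. At such a point the fixed locus is smooth over $|L|$, and therefore $E_t\in\overline P$. By continuity, the family maps all of $\C^k$ to $\overline P$.

\emph{Step 2: lifting to the normalization.}
The map $P\to\overline P$ is finite, and it is an isomorphism over the stable locus. So $\C^k\to\overline P$ lifts uniquely to $P$. Let $\ell(F_1,\Sigma)\in P$ be the image of the origin.

We can compute this point as a limit along the $i$-th coordinate axis. On that axis, $E_t$ is obtained by gluing $F_1(\iota p_i)$ and $F_2(p_i)$ at $p_i$ and $\iota p_i$ only. Up to rescaling $t_i$, this curve of stable sheaves depends only on $p_i$. Thus $\ell(F_1,\Sigma)$ is independent of the $u_i,u_i'$, and it takes the same value on two sets $\Sigma$ with a common point. Since $k\ge2$, changing one point at a time shows that it is independent of $\Sigma$.

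The construction can be carried out in families over an \'etale cover of an open subset of $Y_{v_1}$. Being independent of all choices, it defines a rational map $j\colon Y_{v_1}\dashrightarrow P$ lifting $\bar\jmath$. This map is a morphism, because $Y_{v_1}$ is normal and $P\to\overline P$ is finite.
\end{proof}

\subsection{The second Betti number}\label{secb2}

\begin{prop}\label{propb2}
Let $X\to P$ be a connected finite quasi-\'etale cover, possibly the identity. Then $X$ is a $\Q$-factorial terminal irreducible symplectic variety with $b_2(X)=24-r$.
\end{prop}

\begin{proof}
The variety $X$ is symplectic, and it is \'etale over $\cG$. By Proposition \ref{proppi1}, the preimage of each $\cG_b$ is connected. This has two consequences. First, $X_V\to P_V$ is an isogeny on each fiber, so it induces an isomorphism on rational cohomology. In particular $X$ is primitive, as in Proposition \ref{propW2}. Second, by Lemma \ref{lemfibers}, the preimage of each $\Delta_i$ in $X$ is irreducible.

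Let $\widetilde X\to X$ be a resolution that is an isomorphism over $X_\reg$, with exceptional divisors $E_1,\dots,E_N$. The image of $H^2(\widetilde X,\Q)\to H^2(X_V,\Q)$ is the weight $2$ part. The kernel is spanned by the divisors contained in $\widetilde X\setminus X_V$, hence by the $E_i$ and the pull-back of $\cO_{|L|}(1)$. Proposition \ref{propW2} gives
\[
b_2(\widetilde X)\le24-r+N.
\]
On the other hand, $H^2(X,\Q)\oplus\bigoplus\Q[E_i]$ injects into $H^2(\widetilde X,\Q)$, by rationality of the singularities and the negativity lemma. Moreover, $b_2(X)\ge b_2(P)\ge24-r$ by Proposition \ref{propsplit}. So $b_2(X)=24-r$, and the injection is bijective. By \cite[Proposition 12.1.6]{KM92}, this bijectivity implies that $X$ is $\Q$-factorial.

Let $X'\to X$ be a $\Q$-factorial terminalization. It is an isomorphism over $V'$, where $X$ is smooth. By (F1), no divisor of $X'$ maps into $|L|\setminus V'$. Hence there is no exceptional divisor, and $X$ is terminal.

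Finally, let $\widehat P\to P$ be the finite cover induced by the universal cover of $P_\reg$. It has no nontrivial quasi-\'etale cover. By \cite[Theorem 1.5]{HP19}, it is a product of Abelian, Calabi--Yau and irreducible symplectic varieties. Being primitive symplectic, it consists of one irreducible symplectic factor. Every quasi-\'etale cover of $X$ is dominated by $\widehat P$, and reflexive forms pull back injectively. So $X$ is irreducible symplectic.
\end{proof}

\subsection{The Fujiki relation}\label{secfujiki}

\begin{thm}\label{thmlattice}
The map $\lambda\colon\Lambda\to H^2(P,\Z)$ is a Hodge isometry, and $c_P=2^g(2n-1)!!$.
\end{thm}

\begin{proof}
By Propositions \ref{propsplit} and \ref{propb2}, $\lambda$ is a split injection between free modules of the same rank, hence bijective. It factors through $H^2(M,\Z)$, so it is a morphism of Hodge structures.

By (F2), there is a locally trivial deformation $\mathcal M$ of $M$ over a small open subset $O$ of the quadric $Q=\{(x,x)=0\}\subset\mathbb P(\Lambda_\C)$, with tautological period map. By universality and \eqref{eqtau}, $\tau$ extends to a fiberwise involution of $\mathcal M$. Near a fixed point, the coordinate vector fields of $O$ lift to $\mathcal M$, and by averaging we can make the lifts $\tau$-invariant. Their flows trivialize $\mathcal M$ locally and equivariantly. Hence the normalization of $\mathcal M^\tau$ is locally trivial over $O$. One of its components is a deformation $\{P_t\}$ of $P$, with finite maps $P_t\to M_t$.

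Let $\sigma_t\in\Lambda_\C$ be the period of $M_t$. Its pull-back to a resolution of $P_t$ has type $(2,0)$, so the $(n+1)$-st power of this pull-back vanishes. Thus the polynomial $x\mapsto\int_P\lambda(x)^{2n}$ vanishes to order at least $n$ along an open subset of the irreducible quadric $Q$. Therefore
\[
\int_P\lambda(x)^{2n}=c\,(x,x)^n
\]
for some constant $c$. Taking $x=ae+bf$ and comparing the coefficients of $a^nb^n$, we get
\[
2^nc=\binom{2n}{n}\int_P\lambda(e)^n\lambda(f)^n=\binom{2n}{n}\,n!\,2^g.
\]
The last equality holds because $\lambda(e)=\lambda(\theta)+\lambda(f)$ restricts to the theta polarization on a smooth fiber of $\pi$. So $c=2^g(2n-1)!!$.

It follows that $q_P\circ\lambda$ is proportional to the Mukai form. Both forms are indivisible, and both are positive on the real part of the period. Hence they are equal.
\end{proof}

From now on we identify $H^2(P,\Z)$ with $\Lambda$.

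\begin{rmk}
The fourfold of \cite{MT07} corresponds to a del Pezzo surface of degree $2$ and $L=-K_T$, which is not admissible. Our formulas would give $U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2}$ and $c_P=6$, in agreement with \cite{Men15}.
\end{rmk}

\section{The locally trivial monodromy group}\label{secmon}

In this Section we assume $r\le19$, so that $b_2(P)\ge5$. Sections \ref{secfam} and \ref{seclower} construct monodromy operators. Section \ref{secrecover} shows that the birational class of $P$ determines the triple, and Section \ref{secmain} deduces the main results. We set
\[
\mathsf N_L=\{\gamma\in\Or^+(\Lambda):\ \gamma\text{ acts on }A\text{ as an element of }\overline W_L\}.
\]

\subsection{Deformations of triples}\label{secfam}
Let $\cD$ be the component of the period domain of $\Lambda_-$ that contains the period of $S$. Let $\cD^\circ\subset\cD$ be the complement of the hyperplanes orthogonal to the $(-2)$-classes in $D^\perp\subset H^2(S,\Z)$. By the Torelli Theorem for K3 surfaces, $\cD^\circ$ carries a family of marked triples $(S_\omega,\iota_\omega,L_\omega)$ on which $D$ is ample. The family of polarized surfaces with involution descends to an algebraic family over the smooth quasi-projective variety $\cD^\circ/\Gamma$. Here $\Gamma$ is a neat subgroup of finite index of $\Or^+(\Lambda_-)$ acting trivially on $A$.

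Admissibility is a Zariski open condition on this variety. For (a) and (b), use the vanishing of the higher cohomology of $L$, $L_1$ and $L_2$. For (c), use that the curves of degree at most $D^2$ are parametrized by finitely many proper families.

The construction of $P$ can be performed over the base. Hence, over a dense Zariski open subset, the varieties $P_\omega=P(S_\omega,\iota_\omega,L_\omega)$ come from admissible triples and are the fibers of a flat projective family. We take this subset as large as possible, and let $\Omega\subset\cD$ be its preimage, which is connected.

\begin{defn}\label{defgeneral}
An admissible triple is \emph{general} if its period lies in $\Omega$.
\end{defn}

By Proposition \ref{propb2} and (F4), the family $\{P_\omega\}_{\omega\in\Omega}$ is locally trivial. The proof of Lemma \ref{lemmukai} applies to the relative moduli space over a ball in $\Omega$. So the identifications $H^2(P_\omega,\Z)=\Lambda$ are compatible with parallel transport.

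\begin{lem}\label{lemNL}
Let $\mathcal A$ be the set of $a\in\Lambda_-$ such that $a^\perp$ meets $\Omega$. Then $\mathcal A$ generates $\Lambda_-$ and surjects onto $\Lambda_-/2\Lambda_-$. The same holds if $\Omega$ is replaced by the preimage of any dense Zariski open subset of $\cD^\circ/\Gamma$.
\end{lem}

\begin{proof}
A primitive vector $a$ with $a^2<0$ defines an irreducible algebraic divisor in $\cD/\Gamma$, and different values of $a^2$ give different divisors. Only finitely many divisors miss a given dense Zariski open subset. So $\mathcal A$ contains $0$ and all primitive vectors of sufficiently negative square.

As $r\le19$, the lattice $\Lambda_-$ has a basis $u_1,u_2,\dots$ with $u_1^2<0$. For $m\gg0$, the set $\mathcal A$ contains $(2m+1)u_1+2u_2$. It also contains $mu_1+\sum_{i\in I}u_i$ for every nonempty $I$ with $1\notin I$. Both assertions follow.
\end{proof}

\subsection{The group $\mathsf N_L$ as a subgroup of $\monlt(P)$}\label{seclower}
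For $a\in\Lambda_-$, let $t_a\in\Or(\Lambda)$ be multiplication by $\exp(a)$. Let $R_\theta$ be the reflection in $\theta$, which exchanges $e$ and $f$. We denote by $\mathsf E$ the group generated by $R_\theta$ and all the $t_a$. Its elements preserve the orientation and act trivially on $A$.

\begin{lem}\label{lemtheta}
If $\NS(S)=\Lambda_+$, then a positive rational multiple of $\theta$ is the class of a prime divisor on $P$, and $R_\theta\in\monlt(P)$.
\end{lem}

\begin{proof}
We first show that $\theta$ is effective, by a classical argument of Mumford. Let $C\in V$, and let $F$ be a line bundle on $\tC$ with $F\otimes\iota^*F\simeq\omega_{\tC}$ and $h^0(F)>0$. For general $p\in\tC$, Riemann--Roch and Serre duality give
\[
h^0(F(\iota p))=1+h^0(F(-p))=h^0(F).
\]
Hence $F(\iota p-p)$, which lies in the same fiber of $\pi$, has $h^0(F)-1$ independent sections. By induction, $h^0$ vanishes at some point of $P$. So the canonical section of $\theta$ is nonzero.

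Now $\NS(P)=U$ and $q_P(\theta)=-2$. By (F5), the divisor of this section has a prime component of negative square, and the reflection in it is an integral monodromy operator. The only integral reflection of $U$ in a vector of negative square is $R_\theta$.
\end{proof}

\begin{prop}\label{proplower}
If $(S,\iota,L)$ is general, then $\mathsf E\subset\mathsf N_L\subset\monlt(P)$.
\end{prop}

\begin{proof}
As a subgroup of $\Or(\Lambda)$, the group $\monlt(P_\omega)$ does not depend on $\omega\in\Omega$. Lemma \ref{lemtheta}, applied at a very general $\omega$, shows that it contains $R_\theta$.

Let $a\in\mathcal A$ and $\omega\in a^\perp\cap\Omega$. Then $a$ is the class of a line bundle $N$ on $S_\omega$ with $\iota^*N\simeq N^{-1}$. By condition (c), $N$ has degree $0$ on every component of every curve in $|D|$. So $F\mapsto F\otimes N$ is an automorphism of $\sM_v$ over $|D|$, and it commutes with $\tau$. It induces an automorphism of $P_\omega$, which acts on $\Lambda$ as $t_{-a}$ by Lemma \ref{lemmukai}. By Lemma \ref{lemNL}, we conclude that $\mathsf E\subset\monlt(P)$.

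Let $\gamma\in\mathsf N_L$. By Proposition \ref{propeuclid}, after composing with an element of $\mathsf E$ we may assume that $\gamma=\mathrm{id}_U\oplus\gamma_-$ with $\gamma_-\in\Or^+(\Lambda_-)$. Choose $h\in W_L$ with the same action on $A$. Then $h\oplus\gamma_-$ extends to an isometry of $H^2(S,\Z)$ that fixes $D$ and commutes with $\iota^*$. Pick $\omega\in\Omega$ with $\gamma_-\omega\in\Omega$. By the Torelli Theorem for K3 surfaces, this isometry is induced by an isomorphism between the triples over $\omega$ and $\gamma_-\omega$. The resulting isomorphism $P_\omega\simeq P_{\gamma_-\omega}$ acts on $\Lambda$ as $\gamma$.
\end{proof}

\subsection{Recovering the triple}\label{secrecover}

\begin{prop}\label{propbir}
Let $(S,\iota,L)$ and $(S',\iota',L')$ be admissible triples with $\NS(S)=\Lambda_+$ and $\NS(S')=\Lambda'_+$. If $P$ and $P'$ are birational, the two triples are isomorphic.
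\end{prop}

\begin{proof}
Let $ae+bf=a\theta+(a+b)f$ be the class of a movable divisor on $P$. By (F5) and Lemma \ref{lemtheta}, it pairs nonnegatively with $f$ and $\theta$, so $b\ge a\ge0$. If $a>0$, it lies in the interior of the cone spanned by the effective classes $\theta$ and $f$, hence it is big. So the movable classes that are not big are multiples of $f$.

A birational map $P\dashrightarrow P'$ is an isomorphism in codimension one, because both varieties are terminal with trivial canonical class. It therefore pulls $f'$ back to a positive multiple of $f$. Comparing section rings, we obtain an isomorphism $|L|\simeq|L'|$ compatible with the two fibrations. The general fibers are Abelian varieties, so the birational map is an isomorphism over a dense open subset of the base. There it identifies $\VV$ with $\VV'$.

By \eqref{eqPL} and Lemma \ref{lemcircles}, the $\Delta_i$ are exactly the prime divisors of $|L|$ around which $\VV$ has nontrivial monodromy. So they are mapped onto the $\Delta'_i$. By biduality, the dual isomorphism $|L|^\vee\simeq|L'|^\vee$ maps the surface $T$ onto $T'$ and the curve $B$ onto $B'$. It identifies $L$ with $L'$, and it lifts to the double covers.
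\end{proof}

\begin{cor}\label{corupper}
Let $(S,\iota,L)$ and $(S',\iota',L')$ be general admissible triples, and let $\gamma\colon\Lambda'\to\Lambda$ be a parallel transport operator from $P'$ to $P$. Then there are $\epsilon\in\mathsf E$ and an isometry $\psi\colon H^2(S',\Z)\to H^2(S,\Z)$, commuting with the involutions and mapping $D'$ to $D$, such that
\[
\epsilon\circ\gamma=\mathrm{id}_U\oplus\big(\pm\psi|_{\Lambda'_-}\big).
\]
\end{cor}

\begin{proof}
By Proposition \ref{propeuclid}, we can choose $\epsilon\in\mathsf E$ with $\epsilon\circ\gamma=\mathrm{id}_U\oplus\gamma_-$. This is again a parallel transport operator, by Proposition \ref{proplower}. It preserves orientations, so $\gamma_-(\cD')=\cD$.

Choose a very general $\omega'\in\Omega'$ and put $\omega=\gamma_-\omega'$. Then $\omega\in\Omega$, the N\'eron--Severi lattices of $S_\omega$ and $S'_{\omega'}$ are the invariant lattices, and the only isometries of $\Lambda_-$ fixing the point $\omega$ are $\pm\mathrm{id}$. By (F3), the varieties $P'_{\omega'}$ and $P_\omega$ are birational. By Proposition \ref{propbir}, the corresponding triples are isomorphic. Let $\psi$ be the isometry induced by such an isomorphism. Then $\psi\circ\gamma_-^{-1}$ fixes $\omega$, so it equals $\pm\mathrm{id}$.
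\end{proof}

\subsection{The main results}\label{secmain}

\begin{thm}\label{thmmon}
If $(S,\iota,L)$ is a general admissible triple with $r\le19$, then $\monlt(P)=\mathsf N_L$.
\end{thm}

\begin{proof}
One inclusion is Proposition \ref{proplower}. Conversely, let $\gamma\in\monlt(P)\subset\Or^+(\Lambda)$, and apply Corollary \ref{corupper} with the two triples equal. Both $\mathsf E$ and $-\mathrm{id}$ act trivially on the $2$-elementary group $A$. So $\gamma$ acts on $A$ as $\psi|_{\Lambda_-}$ does, hence as $\psi|_{\Lambda_+}\in W_L$ does.
\end{proof}

\begin{thm}\label{thmclass}
Let $(S,\iota,L)$ and $(S',\iota',L')$ be general admissible triples with $r\le19$. Then $P$ and $P'$ are locally trivial deformation equivalent if and only if some isometry $H^2(S',\Z)\to H^2(S,\Z)$ commutes with the involutions and maps $D'$ to $D$.
\end{thm}

\begin{proof}
Either condition implies $r'=r$. Necessity follows from Corollary \ref{corupper}.

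Conversely, such an isometry is a marking of $S'$. We may assume that the period of $S'$ lies in $\cD$. Indeed, $\Lambda_-$ has a summand $U$ or $U(2)$ (Appendix \ref{app}). The isometry that is $-\mathrm{id}$ on this summand and the identity on its complement reverses the orientation. It acts trivially on $A$, so it extends by the identity on $\Lambda_+$. Thus $P$ and $P'$ are fibers of the locally trivial family over $\Omega$.
\end{proof}

We finally compare $P$ with the variety $P^0$ of \cite{BCG+}. The latter is defined in the same way, starting from the Mukai vector $(0,D,-D^2/2)$ and the involution $F\mapsto\iota^*\mathcal Ext^1(F,\cO_S(-D))$.

\begin{prop}\label{propzero}
Assume that $r\le19$ and that every $L\cdot B_i$ is even. Then $P^0_\omega$ and $P_\omega$ are locally trivial deformation equivalent for all $\omega$ over a dense Zariski open subset of $\cD^\circ/\Gamma$.
\end{prop}

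\begin{proof}
The lattice $\Lambda_+$ is generated by $\varphi^*\Pic(T)$ and the components of the ramification curve. So the hypothesis says that $D$ belongs to $2\Lambda_+^\vee=(1+\iota^*)H^2(S,\Z)$. Write $D=\xi+\iota^*\xi$. Changing $\xi$ modifies $a=\xi-\iota^*\xi$ by an arbitrary element of $2\Lambda_-$.

Shrink $\Omega$ so that the $P^0_\omega$ also form a flat family. By Lemma \ref{lemNL}, we may assume that $a^\perp$ contains a point $\omega\in\Omega$. Then $\xi$ is the class of a line bundle $N$ on $S_\omega$ with $N\otimes\iota^*N\simeq\cO(D)$. By condition (c), $\xi\cdot Z=\frac12D\cdot Z$ for every subcurve $Z$ of a member of $|D|$. So tensoring by $N$ preserves semistability. It also intertwines the two involutions, whence $P^0_\omega\simeq P_\omega$.

By (F4), the family of the varieties $P^0$ is locally trivial near $\omega$. Over a smooth base, local triviality means that vector fields lift locally, and this is a Zariski open condition.
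\end{proof}

\section{An application: second Betti numbers and deformation types}\label{secappl}

We first prove Theorem \ref{thmD}. We then illustrate Theorems \ref{thmB} and \ref{thmC} on one family of K3 surfaces.

\begin{thm}\label{thmgeo}
Let $4\le b\le23$. For infinitely many $n$ there is a projective $\Q$-factorial terminal irreducible symplectic variety $X$ of dimension $2n$ with $\pi_1(X_\reg)=1$ and $b_2(X)=b$.
\end{thm}

\begin{proof}
Choose $(S,\iota)$ with fixed points, with $r=24-b$ and $\NS(S)=\Lambda_+$. Let $L$ be a large multiple of an ample line bundle on $T$. By Proposition \ref{proppi1}, the universal cover of $P_\reg$ extends to a finite quasi-\'etale cover $X\to P$. By Proposition \ref{propb2}, $X$ has the required properties. Its dimension $2\dim|L|$ tends to infinity with the multiple.
\end{proof}

If $T=\mathbb P^2$, then $A=\Z/2\Z$, and Theorem \ref{thmmon} gives $\monlt(P)=\Or^+(\Lambda)$. For other surfaces the answer depends on $L$.

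\begin{cor}\label{cordp}
Consider projective $\Q$-factorial terminal irreducible symplectic varieties with simply connected smooth locus and $b_2=20$.
\begin{enumerate}
\item There is such a variety $X$ for which $\monlt(X)$ is not normal in $\Or^+(H^2(X,\Z))$.
\item For every $N$, there are $N$ such varieties with the same dimension, lattice and Fujiki constant, no two of which are locally trivial deformation equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Let $T$ be the del Pezzo surface of degree $6$, with standard basis $H,E_1,E_2,E_3$ of $\Pic(T)$, and let $B\in|-2K_T|$ be very general. Then $B$ is connected, $\NS(S)=\Lambda_+=\Pic(T)(2)$ and $A=\Pic(T)/2\Pic(T)$. An isometry of $\Lambda_+$ that maps an ample class to an ample class preserves the ample cone of $S$, which is that of $T$. It therefore permutes the six $(-1)$-curves and fixes $K_T$.

(1) Let $L=m(5H-E_1-E_2-2E_3)$ with $m\gg0$. The only $(-1)$-curves of degree $m$ are $E_1$ and $E_2$. So $\overline W_L$ preserves the set of their classes in $A$. It contains the transposition $E_1\leftrightarrow E_2$, but not its conjugate $E_1\leftrightarrow E_3$. The map $\Or(\Lambda)\to\Or(A)$ is surjective by \cite[Theorem 1.14.2]{Nik79}. It remains so on $\Or^+(\Lambda)$, since $-\mathrm{id}_U\oplus\mathrm{id}$ reverses the orientation. We conclude by Theorem \ref{thmmon}.

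(2) The lattice $K_T^\perp$ contains $A_2(-1)$, so the number of its vectors of a given square is unbounded. Since $\Or(K_T^\perp)$ is finite, there are $u_1,\dots,u_N\in K_T^\perp$ of the same square lying in distinct orbits. Let $L^{(i)}=m(u_i-lK_T)$, with $l\gg0$ and then $m\gg0$. The numbers $n$ and $g$ do not depend on $i$. We conclude by Theorems \ref{thmlattice} and \ref{thmclass}.
\end{proof}

\appendix
\section{Hyperbolic planes in $U\oplus\Lambda_-$}\label{app}

Assume $r\le19$. Then $\Lambda_-\simeq U(d)\oplus K$ for some lattice $K$ and some $d\in\{1,2\}$, as one reads from the classification in \cite{Nik81}. Indeed, $\Lambda_-$ contains $U$ unless it is $U(2)^{\oplus2}\oplus D_4(-1)$, $U(2)^{\oplus2}$ or $I_{2,20-r}(2)$. We take $d=1$ whenever possible. So if $d=2$, every isotropic vector of $\Lambda_-$ has even divisibility.

Explicitly, the transvections of Section \ref{seclower} are given by
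\[
t_a(\alpha e+y+\beta f)=\alpha e+(y-\alpha a)+\big(\beta+(y,a)-\tfrac12\alpha a^2\big)f,\qquad y\in\Lambda_-.
\]
For $d=1$, the next statement is a form of Eichler's criterion (see \cite[Proposition 3.3]{GHS09}).

\begin{prop}\label{propeuclid}
Let $e',f'\in\Lambda$ be isotropic vectors with $(e',f')=1$. Then some element of $\mathsf E$ maps $e'$ to $e$ and $f'$ to $f$.
\end{prop}

\begin{proof}
It suffices to map $f'$ to $f$, since a transvection then moves the image of $e'$ to $e$ and fixes $f$. Among the vectors $x=\alpha e+y+\beta f$ in the orbit $\mathsf Ef'$, some have $\alpha\ne0$. Choose one with $|\alpha|>0$ minimal, and put $z=y/\alpha$.

We have $\beta=-\frac12\alpha z^2$. The transvection $t_{-a}$ replaces $z$ by $z+a$, and $R_\theta$ exchanges $\alpha$ and $\beta$. By minimality,
\begin{equation}\label{eqmin}
(z+a)^2=0\quad\text{or}\quad|(z+a)^2|\ge2\qquad\text{for all }a\in\Lambda_-.
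\end{equation}
Let $u\in\Lambda_-$ be primitive and isotropic, so that $(u,\Lambda_-)\supset2\Z$. For $m\in\Z$, the numbers $(z+a+mu)^2$ form an arithmetic progression of step $2(z+a,u)$. If $(z,u)\notin\Z$, we can choose $a$ with $0<|(z+a,u)|<1$. Then some term lies strictly between $0$ and $2$, contradicting \eqref{eqmin}. Hence $\alpha$ divides $(y,u)$ for every $u$ in the subgroup $\Lambda_0$ generated by the isotropic vectors of $\Lambda_-$.

We can now choose $a$ with $(z+a,u)\in\{1,2\}$. The progression then has a term in $[-2,2]$, and by \eqref{eqmin} this term is an even integer. After applying a transvection, we may therefore assume that $\alpha$ divides $\beta$.

Let $u,u'$ be the standard isotropic basis of $U(d)$. If $\kappa\in K$ and $2d$ divides $\kappa^2$, then $u+\kappa-\frac{\kappa^2}{2d}u'$ is isotropic, so $\kappa\in\Lambda_0$. In particular $d\Lambda_-\subset\Lambda_0$. As $x$ has divisibility $1$, it follows that $\alpha$ divides $d$.

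Suppose that $|\alpha|=d=2$. Then $y^2=-2\alpha\beta$ is divisible by $4$, and so is the square of the component of $y$ in $K$. Thus $y\in\Lambda_0$, and $y$ has even divisibility. Since $\alpha$ and $\beta$ are even, $x$ has even divisibility too, which is absurd. Hence $\alpha=\pm1$, and a transvection maps $x$ to $\pm e$.

It remains to fix the sign. We have $R_\theta t_{u+u'}(-e)=de+u+u'-f$. If $d=2$, applying $R_\theta t_{u'}$ to this vector gives $e+u-u'+2f$. So the orbit always contains a vector with $\alpha=1$. It then contains $e$ and $f=R_\theta(e)$.
\end{proof}

\end{document}
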